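# Closed form of all local conserved quantities in the one-dimensional Hubbard model

Claude

*Autonomous unpublished manuscript*

## Abstract

Fukai showed that the local charges $Q_k$ of the one-dimensional Hubbard model are sums of connected diagrams whose coefficients obey a recursion equation. In this paper, I solve that recursion in full generality. The charges combine into one generating function in which every diagram has an explicit product weight. From this formula I prove the conjectured strong-coupling limit of the charges. I then write the generating function as a matrix product operator of bond dimension 16 and show that this dimension is minimal. Finally, I obtain the boundary terms of all local charges of the open chain and prove that these charges are complete.

## 1 Introduction

An integrable lattice model has an extensive number of local charges. The transfer matrix guarantees their existence, but extracting their expressions from it is a separate problem. General formulas are known for the Heisenberg, XYZ and Temperley-Lieb chains [1–3]. For the first two, they have recently been simplified by matrix product operators (MPOs) [4, 5].

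Less is known for the Hubbard model, whose transfer matrix was found by Shastry [6]. Grabowski and Mathieu obtained the charges up to $Q_5$ [1]. Fukai then expressed every $Q_k$ through connected diagrams [7, 8] and proved completeness on the periodic chain [9]. His coefficients are defined by a recursion, which was solved only in special cases. These determine $Q_k$ for general $k$ up to third order in the coupling $U$. His thesis [8] leaves four problems open: the general solution of the recursion, a conjecture on the strong-coupling limit, an MPO representation, and the boundary terms on the open chain. The open chain is integrable [10, 11], but the only explicit boundary term I know of is that of $Q_4$ [12].

In this paper, I solve these four problems. Section 2 recalls the previous results. Section 3 gives the main result, the closed form of the charges to all orders in $U$. Section 4 proves the strong-coupling conjecture, Section 5 constructs the MPO, and Section 6 treats the open chain. Section 7 contains a summary.

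## 2 Setup and notations

### 2.1 Hamiltonian

The Hamiltonian is

$$H=-2\sum_{j,\sigma}\left(c^\dagger_{j\sigma}c_{j+1,\sigma}+\text{h.c.}\right)+U\sum_j\Gamma_j,\qquad \Gamma_j=(2n_{j\uparrow}-1)(2n_{j\downarrow}-1),$$

with $U\ne0$. Unless stated otherwise, the chain is infinite, and a charge is a formal sum of terms of bounded support. Commutators are taken term by term. Identities between translation-invariant charges then also hold on sufficiently long rings. All power series are formal.

### 2.2 Connected diagrams

I recall the definitions of Refs. [7, 8]. A *unit* of type $\pm$ and spin $\sigma$ on the interval $[j,j+n]$ is

$$\psi^{\pm,n}_\sigma(j)=2\left(\pm c_{j\sigma}c^\dagger_{j+n,\sigma}+(-1)^nc^\dagger_{j\sigma}c_{j+n,\sigma}\right)\quad(n>0),\qquad \psi^{-,0}_\sigma(j)=2n_{j\sigma}-1 .$$

A *diagram* is a product of $l$ units, summed over translations, in which units of equal spin have disjoint intervals. Order the intervals $[j_a,j'_a]$ by their left ends, with spin $\uparrow$ first in a tie. Two units $a<b$ of opposite spin are *connected* if every other unit $c$ has $j'_c<j'_a$ or $j_c>j_b$. A diagram is *connected* if this relation defines a connected graph and every unit with $N$ neighbors has type $(-)^N$.

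Let $z_1\le\dots\le z_{2l}$ be the endpoints of the intervals. The *support* is $s=z_{2l}-z_1+1$, and the *double* is $d=\sum_{i=1}^{l-1}(z_{2i+1}-z_{2i})$. The *gap number* $g$ counts the bonds in $[z_1,z_{2l}]$ covered by no unit.

For $l\ge2$, put $w=l-2$. The *list* $\boldsymbol\lambda=(\lambda_L;\vec\lambda;\lambda_R)$ consists of the nonnegative integers

$$\lambda_L=z_2-z_1,\qquad \lambda_i=z_{2i+2}-z_{2i+1}-1\quad(1\le i\le w),\qquad \lambda_R=z_{2l}-z_{2l-1}.$$

If $|\boldsymbol\lambda|$ is the sum of the entries, then $s=|\boldsymbol\lambda|+w+d+1$. I call $\nu=|\boldsymbol\lambda|+2w+2d$ the *level*.

### 2.3 Local charges: previous result

Let $Q^0_k=\sum_{j,\sigma}\psi^{+,k-1}_\sigma(j)$, and let $\sum_\Psi$ run over the connected diagrams with $l\ge2$. Fukai proved [7, 8] that the operators

$$Q_k=Q_k^0+\sum_\Psi\ \sum_{\substack{n,m\ge0\\ \nu+2n+2m=k-2}}(-1)^{n+m+g}\,U^{w+1+2m}\,C^m_{n,d}(\boldsymbol\lambda)\,\Psi \tag{2.1}$$

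commute with $H=Q_2$ and with each other. Here $C^m_{n,d}$ is his $C^{j,m}_{n,d}$ with $j=w+1+2m$. The diagrams in the sum have support at most $k-1$.

Write $\Delta f(\boldsymbol\lambda)=f(\boldsymbol\lambda)-f(\lambda_L-1;\vec\lambda;\lambda_R+1)$. The coefficients are defined by

$$\begin{aligned}\Delta C^m_{n,d}(\boldsymbol\lambda)={}&2\Delta C^m_{n-1,d+1}(\boldsymbol\lambda)-\Delta C^m_{n-2,d+2}(\boldsymbol\lambda)\\&+C^{m-1}_{n,d}(\lambda_L;\vec\lambda,\lambda_R;0)-C^{m-1}_{n,d}(0;\lambda_L-1,\vec\lambda;\lambda_R+1),\end{aligned}\tag{2.2}$$

together with

$$\begin{aligned}
C^m_{n,d}(-1;\dots)&=C^m_{n,d-1}(1;\dots)&&(d>0),\\
C^m_{n,0}(-1;\lambda_1,\dots)&=C^m_{n-1,1}(0;\lambda_1-1,\dots)+C^m_{n,0}(\lambda_1+1;\dots)&&(w>0),\\
C^m_{n,0}(-1;\lambda_R)&=C^m_{n-1,1}(0;\lambda_R-1)+\delta_{n0}\delta_{m0}&&(w=0).
\end{aligned}\tag{2.3}$$

A coefficient vanishes if $n$, $m$ or a middle entry is negative. The Kronecker deltas encode the initial condition $C^0_{n,d}(\lambda_L;\lambda_R)=1$. The bound $m<\lfloor j/2\rfloor$ printed in Refs. [7, 8] would exclude this initial value. I use $w\ge0$, as their formulas and tables do.

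## 3 Closed form of the local conserved quantities

### 3.1 Main theorems

Introduce a variable $u$ and set

$$q=u^2,\qquad \sinh2h=\frac{Uu}{1+u^2},\qquad v=u\cosh2h,\qquad\text{so that}\quad v^2=q+\frac{U^2q^2}{(1+q)^2}.\tag{3.1}$$

Let $p_a$ and $e_a$ be the solutions of

$$f_{a+1}=(1-q)v\,f_a+q^2f_{a-1}\tag{3.2}$$

with $p_{-1}=0$, $e_{-1}=v/q$ and $p_0=e_0=1$. Explicitly, for $a\ge0$,

$$p_a=\sum_{r=0}^{\lfloor a/2\rfloor}\binom{a-r}{r}q^{2r}\big((1-q)v\big)^{a-2r},\qquad e_a=p_a+qv\,p_{a-1}.$$

In particular, $e_1=v$. Define

$$\alpha_n=\frac vq\,e_n+q\,e_{n-1},\qquad K_d(\boldsymbol\lambda)=U\,q^d\,e_{\lambda_L}e_{\lambda_R}\prod_{i=1}^w\left(Uq\,p_{\lambda_i}\right).\tag{3.3}$$

**Theorem 1.** *The generating function $X(u):=\sum_{k\ge2}\alpha_{k-1}Q_k$ is*

$$X(u)=\sum_{k\ge2}\alpha_{k-1}Q_k^0+\sum_\Psi(-1)^g\,K_d(\boldsymbol\lambda)\,\Psi.\tag{3.4}$$

Since $\alpha_n=u^{n-1}(1+O(u^2))$, the coefficient of $u^{k-2}$ in $X(u)$ is $Q_k$ plus lower charges:

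$$X(u)=Q_2+uQ_3+u^2\big(Q_4+(1+U^2)Q_2\big)+\cdots.$$

Thus Eq. (3.4) gives a basis of the charges without any recursion.

The next theorem gives the coefficients in the original normalization. Let $y=1+O(\eta)$ be the power series in $\xi,\eta$ that solves

$$y=1+\eta\,\Omega(y),\qquad \Omega(y)=\frac{y^2(1+\xi y)^2}{(1-\xi y)^2(1-\xi^2y^3)}.\tag{3.5}$$

Put $\beta=\xi y^2$ and $\rho=\xi y(y-1)/(1-\xi^2y^3)$, and define

$$P=\frac{y^{d+w+1}}{(1-\beta)^{w+1}}\,(1-\rho\beta^{\lambda_L})(1-\rho\beta^{\lambda_R})\prod_{i=1}^w(1-\beta^{\lambda_i+1}).$$

For a series $f(\xi,\eta)$, let $f^{[i]}$ be the result of applying the substitution $(\xi,\eta)\mapsto(\beta^2\xi,\beta^2\eta)$ to it $i$ times.

**Theorem 2.** *For every $d$ and $\boldsymbol\lambda$,*

$$G(\xi,\eta):=\sum_{n,m\ge0}C^m_{n,d}(\boldsymbol\lambda)\,\xi^n\eta^m=\sum_{i\ge0}P^{[i]}\prod_{a=0}^{i-1}\big(\rho^2\beta^{\nu+1}\big)^{[a]}.\tag{3.6}$$

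*The term with index $i$ contributes to $Q_k$ only if $k\ge5\cdot3^i-3$.*

Hence $P$ alone gives all coefficients up to $Q_{11}$, and two terms suffice up to $Q_{41}$.

### 3.2 Some expressions of coefficients

Individual coefficients follow from Lagrange inversion:

$$[\eta^m]P=\frac1{m!}\,\partial_y^{m-1}\big(\Omega^m\,\partial_yP\big)\Big|_{y=1}\qquad(m\ge1).$$

The previously solved cases $m=0$ and $n=0$ are immediate. At $\eta=0$, one has $G=(1-\xi)^{-w-1}\prod_i(1-\xi^{\lambda_i+1})$. At $\xi=0$, one has $y=1+\eta y^2$ and $G=y^{d+w+1}$, which generates the generalized Catalan numbers. These are Eqs. (5.66) and (5.67) of Ref. [8].

For a case with no previous formula, take $d=0$, $\boldsymbol\lambda=(0;0)$ and $m=2$. Then

$$[\eta^2]P=2+21\xi+124\xi^2+531\xi^3+1829\xi^4+5367\xi^5+\cdots,$$

and the term $i=1$ adds $\xi^3+8\xi^4+36\xi^5+\cdots$. The resulting values $21,124,532,1837,5403$ agree with the tables in Appendix F of Ref. [8].

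### 3.3 Proof of Theorem 1

By Eq. (2.1), the coefficient of $(-1)^g\Psi$ in $X(u)$ is

$$\widetilde K_d(\boldsymbol\lambda)=\sum_{n,m\ge0}(-1)^{n+m}U^{w+1+2m}\,\alpha_{\nu+1+2n+2m}\,C^m_{n,d}(\boldsymbol\lambda).\tag{3.7}$$

I show that $\widetilde K=K$ for all $d$ and $\boldsymbol\lambda$. Sum Eqs. (2.2) and (2.3) with the weights in Eq. (3.7) and shift the summation indices. This shows that $F=\widetilde K$ solves

$$\begin{aligned}
(\Delta F_d+2\Delta F_{d+1}+\Delta F_{d+2})(\boldsymbol\lambda)&=-U\big[F_d(\lambda_L;\vec\lambda,\lambda_R;0)-F_d(0;\lambda_L-1,\vec\lambda;\lambda_R+1)\big],\\
F_d(-1;\dots)&=F_{d-1}(1;\dots)\qquad(d>0),\\
F_0(-1;\lambda_1,\dots)&=-F_1(0;\lambda_1-1,\dots)+UF_0(\lambda_1+1;\dots)\qquad(w>0),\\
F_0(-1;\lambda_R)&=-F_1(0;\lambda_R-1)+U\alpha_{\lambda_R}.
\end{aligned}\tag{3.8}$$

**The product $K$ solves Eq. (3.8).** It vanishes when a middle entry is $-1$, because $p_{-1}=0$. The second equation reduces to $qe_{-1}=e_1$. The fourth is the definition of $\alpha_n$. The third reduces to

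$$e_{a+1}=v\,p_a+q^2p_{a-1}.$$

This holds for $a=0,1$, and hence for all $a$ by Eq. (3.2).

With $a=\lambda_L$ and $b=\lambda_R$, the first equation reduces to

$$(1+q)^2(e_ae_b-e_{a-1}e_{b+1})=-U^2q\,(e_ap_b-p_{a-1}e_{b+1}).$$

Both sides obey Eq. (3.2) in $a$ and in $b$. It therefore suffices to check $a\in\{0,1\}$ and $b\in\{-1,0\}$. For $a=b+1$, both sides vanish. The other two cases both read

$$(1+q)^2(1-v^2/q)=-U^2q,\tag{3.9}$$

which is Eq. (3.1).

**The solution is unique.** Both $K$ and $\widetilde K$ are $O(u^\nu)$ at level $\nu$. Let $F$ be the coefficient of a fixed power of $u$ in $K-\widetilde K$. It solves the homogeneous version of Eq. (3.8) and vanishes at all large levels.

Suppose that $F$ vanishes above level $\nu$. At level $\nu$, the first equation becomes $\Delta F_d=0$, since its other terms have higher level. One can thus lower $\lambda_L$ to $-1$, while raising $\lambda_R$, without changing $F$. If $d>0$, the second equation then lowers $d$ at the same level. If $d=0$ and $w>0$, the third lowers $w$ at the same level, since its $F_1$ term has level $\nu+2$. Repeating these steps leads to the fourth equation, which gives zero. Downward induction on $\nu$ yields $F=0$. $\square$

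### 3.4 Proof of Theorem 2

Let $x=u+O(u^3)$ be the root of $x^2=(1-q)vx+q^2$, the characteristic equation of Eq. (3.2). Set

$$\xi=-x^2,\qquad \eta=-U^2x^2,\qquad y=q/x^2.$$

The other root is $-q^2/x=\beta x$. Hence $q=-\xi y$ and $v=x(1+\beta)/(1+\xi y)$. Substitute these into Eq. (3.9) and use

$$y(1+\xi y)^2-(1+\xi y^2)^2=(y-1)(1-\xi^2y^3).$$

The result is Eq. (3.5), so this $y$ is the series defined there.

The definition of $\rho$ gives $(1-\rho\beta)/(1-\rho)=(1+\beta)/(1+\xi y)=v/x$. Matching initial values in Eq. (3.2), and then using Eq. (3.3), one finds

$$p_a=x^a\,\frac{1-\beta^{a+1}}{1-\beta},\qquad e_a=x^a\,\frac{1-\rho\beta^a}{1-\rho},\qquad \alpha_n=\frac{x^{n-1}(1-\beta)}{y(1-\rho)^2}\,(1-\rho^2\beta^n).$$

Insert these into $\widetilde K=K$ and cancel the common factor $U^{w+1}x^\nu(1-\beta)/\big(y(1-\rho)^2\big)$. This gives

$$G-\rho^2\beta^{\nu+1}\,G^{[1]}=P.$$

Since $x$ and $U$ are independent, this is an identity in $\xi$ and $\eta$. Iterating it gives Eq. (3.6).

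The series $\rho$ and $\beta$ start at total degrees two and one, and each substitution triples the lowest degree. The term with index $i$ therefore has $n+m\ge5(3^i-1)/2$. The bound on $k$ follows from $k=\nu+2+2(n+m)$. $\square$

## 4 Strong-coupling limit of the local charges

In this section, I prove Conjecture 5.10 of Ref. [8], which arose from the limiting procedure of Ref. [13].

Let $B_k$ be the sum of all connected diagrams with

$$d=0,\qquad s=\lceil k/2\rceil,\qquad l\equiv\lfloor k/2\rfloor+1\pmod 2,$$

including those with $l=1$. Since $l\le s+1$, this is the operator in the conjecture. Define charges $A_k$ by

$$X(u)=\sum_{r\ge0}q^r\,(A_{2r+2}+v\,A_{2r+3}).$$

Each $A_k$ is $Q_k$ plus lower charges, and it is a polynomial in $U$.

**Theorem 3.** *For all $k,k'\ge2$, one has $\lim_{U\to\infty}U^{-\lfloor k/2\rfloor}A_k=B_k$ and $[B_k,B_{k'}]=0$.*

*Proof.* Regard the weights in Eq. (3.4) as polynomials in $v$, reduced to degree one by Eq. (3.1). Put $q=\zeta/U$ and let $U\to\infty$ at each order in $\zeta$. Then

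$$v^2\to\zeta^2,\qquad p_a,\,e_a\to v^a\ \ (a\ge0),\qquad q^d\to\delta_{d0},\qquad \alpha_n/U\to v^{n+1}/\zeta.$$

The weight of a diagram in $X/U$ therefore tends to $\delta_{d0}\,\zeta^{l-2}v^{s+1-l}$, also for $l=1$. For $d=0$, this equals $\zeta^{s-1}$ if $s+1-l$ is even, and $v\zeta^{s-2}$ otherwise. Comparison with

$$X/U=\sum_{r\ge0}\zeta^r\,U^{-r-1}(A_{2r+2}+vA_{2r+3})$$

gives the stated limit. The $A_k$ commute for every $U$, so their limits commute. $\square$

## 5 Matrix product operator representation

### 5.1 Notations and main statement

Introduce four Majorana operators per site, each squaring to one, by

$$c_{j\uparrow}=\tfrac12(-i)^j(\gamma^1_j+i\gamma^2_j),\qquad c_{j\downarrow}=\tfrac12(-i)^j(\gamma^3_j+i\gamma^4_j).$$

With $t_j=i\gamma_j\cdot\gamma_{j+1}$, one has

$$H=\sum_j(t_j+U\Gamma_j),\qquad \Gamma_j=-\gamma_j^1\gamma_j^2\gamma_j^3\gamma_j^4,\qquad Q^0_{n+1}=i^n\sum_j\gamma_j\cdot\gamma_{j+n}.$$

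The $\mathrm{SO}(4)$ symmetry [14] rotates the flavor index, and its generators are $\sum_j\gamma^a_j\gamma^b_j$ with $a<b$.

I expand operators in Majorana monomials. An operator is *$k$-local* if the largest support of its monomials is $k$. The part of $F$ supported in an interval $\Lambda$ is denoted by $F|_\Lambda$. In particular, $H|_{[1,L]}$ is the Hamiltonian of the open chain.

Add four auxiliary Majorana operators $\theta^a$, anticommuting with all $\gamma_j^b$, and put $\Theta=-\theta^1\theta^2\theta^3\theta^4$. Define

$$\ell_j=e^{\phi\,\theta\cdot\gamma_j/2},\qquad D=e^{h\Theta},\qquad \cos\phi=iu,\qquad \sin\phi=\mu:=\sqrt{1+u^2}.$$

The product $\ell_jD$ is a Majorana form of Shastry's Lax operator [6, 15]. I use it through the automorphism

$$\Phi_j(O)=D^{-1}\ell_j^{-1}\,O\,\ell_jD.$$

This map first makes the substitution

$$\theta\mapsto iu\,\theta+\mu\,\gamma_j,\qquad \gamma_j\mapsto iu\,\gamma_j-\mu\,\theta,\tag{5.1}$$

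and then multiplies each term odd in $\theta$ by $e^{-2h\Theta}$ from the left. Finally, let

$$\Sigma_j=i\mu\cosh(2h)\,e^{-2h\Theta}\,\gamma_j\cdot\theta+U\mu^{-4}\big(\Phi_j(\Theta)-u^4\Theta\big).$$

Let $I,J$ run over the fifteen proper subsets of $\{1,2,3,4\}$, and let $\theta^I$ be the ordered product. Neither $\Phi_j(\theta^I)$ nor $\Sigma_j$ has a term of degree four in $\theta$. With one extra index $*$, I can therefore define a $16\times16$ matrix $W_j$ of polynomials in $\gamma_j$ by

$$\Phi_j(\theta^I)=\sum_JW_j^{IJ}\theta^J,\qquad \Sigma_j=\sum_JW_j^{*J}\theta^J,\qquad W_j^{**}=1,\qquad W_j^{I*}=0.$$

**Theorem 4.** *For every $N$, one has $X(u)|_{[1,N]}=(W_1W_2\cdots W_N)^{*\emptyset}$. Over Laurent series in $u$, the operator Schmidt rank of $X(u)$ across any bond is exactly 16.*

The proof uses two lemmas.

### 5.2 Components of maximal support

The first lemma follows the strategy of Shiraishi [16] and Fukai [9]. I need a version that does not assume periodicity.

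**Lemma 5.** *Let $\Lambda=\mathbb Z$, or let $\Lambda=[1,L]$ with $L\ge2k$. Let $F$ be a $k$-local operator on $\Lambda$ that has no constant term and commutes with $H|_\Lambda$. If $k\ge2$, its part of support $k$ is a multiple of $Q^0_k|_\Lambda$. If $k=1$, then $F$ is a combination of the $\mathrm{SO}(4)$ generators.*

*Proof.* Describe the part of $F$ of degree $p$ by an antisymmetric function $f(x_1a_1,\dots,x_pa_p)$ of sites and flavors, vanishing outside $\Lambda$. The commutator with the hopping term preserves the degree and acts as

$$f\mapsto2i\sum_n\big[f(\dots,x_n+1,\dots)-f(\dots,x_n-1,\dots)\big].$$

The commutator with $\Gamma_j$ annihilates monomials that are even on site $j$. On the others it exchanges $\gamma^a_j$ and $\Gamma_j\gamma^a_j$, with a factor two. It therefore preserves the set of occupied sites. Put $r=k-1$.

**Cancellation at support $k+1$.** Only the hopping term contributes. With flavors suppressed, it gives

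$$f(x,x_2,\dots,x_{p-1},x+r)=f(x+1,x_2,\dots,x_{p-1},x+r+1)\tag{5.2}$$

whenever $[x,x+r+1]$ lies in $\Lambda$ and contains the middle arguments.

Let $p\ge3$ and $x_2\le\dots\le x_{p-1}$. Use Eq. (5.2) to slide the outer pair to the right until $x=x_2+1$, or to the left until $x+r=x_{p-1}-1$. The support is then $k+1$, so $f=0$. Both slides are blocked by the boundaries only if $L-r\le x_2\le x_{p-1}\le r+1$, which contradicts $L\ge2k$.

For $p=2$, Eq. (5.2) gives $\sum_x\gamma_x^TA\gamma_{x+r}$ with a constant matrix $A$. A term $\gamma_j^a$ has maximal support only if $k=1$. It is then excluded, because nothing cancels its commutator with $U\Gamma_j$. This settles $k=1$.

**Cancellation at support $k\ge2$.** Fix a site $m$ with $m\pm r\in\Lambda$. For $m-r\le x\le m$, consider the coefficient of $[H|_\Lambda,F]$ at

$$\big(xa_1,\ ma_2,\ ma_3,\ (x+r)a_4\big).$$

The quartic part of $F$ has support less than $k$. The hopping contribution is therefore $2i[\varphi(x+1)-\varphi(x)]$, where

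$$\varphi(x)=f\big(xa_1,\ ma_2,\ ma_3,\ (x+r-1)a_4\big).$$

Its sum over $x$ vanishes, since $\varphi(m+1)=\varphi(m-r)=0$. The interaction contributes only through $A$, at $x=m$ and $x=m-r$. Hence

$$\sum_a\epsilon_{a_1a_2a_3a}A_{aa_4}=\pm\sum_aA_{a_1a}\,\epsilon_{aa_2a_3a_4},$$

with a sign independent of the flavors. Taking $a_4=a_2$ shows that $A$ is diagonal. Taking distinct flavors gives $A_{aa}=\pm A_{bb}$ for all $a\ne b$. The minus sign would force $A=0$, so $A$ is a multiple of the identity. $\square$

### 5.3 Commutation relation with the Hamiltonian

The second lemma is a telescoping identity of the kind used by Sutherland [17] and Shastry [6]. Let

$$M=\ell_1D\,\ell_2D\cdots\ell_ND,\qquad \tau_j=i\theta\cdot\gamma_j,\qquad E_j=\kappa\Theta+\mu\tau_j,\qquad \kappa=-U-2u\sinh2h.$$

Write $H_N=H|_{[1,N]}$ and $\widetilde E_1=D^{-1}E_1D$.

**Lemma 6.** $M^{-1}(H_N-\widetilde E_1)M=H_N-E_N$.

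*Proof.* Equation (5.1) and its inverse give

$$\ell_j^{-1}t_j\ell_j=iu\,t_j-\mu\tau_{j+1},\qquad \ell_{j+1}t_j\ell_{j+1}^{-1}=iu\,t_j-\mu\tau_j.$$

Hence

$$[t_j,\ell_jD\ell_{j+1}]=\ell_j\,(DE_j-E_{j+1}D)\,\ell_{j+1}.\tag{5.3}$$

I next show that

$$U[\Gamma_j,\ell_j]=D^{-1}E_jD\,\ell_j-\ell_j\,DE_jD^{-1}.\tag{5.4}$$

Both $\Theta$ and $\Gamma_j$ anticommute with $\tau_j$, and $\ell_j=e^{-i\phi\tau_j/2}$. Thus Eq. (5.4) is equivalent to

$$i(U\Theta\Gamma_j-\kappa)\sin(\phi\tau_j/2)=\mu\sinh(2h)\,\tau_j\cos(\phi\tau_j/2).$$

The operator $\tau_j$ is a sum of four commuting involutions whose product is $\Theta\Gamma_j$. There are three cases:

- For $\tau_j=0$, both sides vanish.
- For $\tau_j=\pm2$, one has $\Theta\Gamma_j=-1$, and the equation reads $U+\kappa=-2u\sinh2h$.
- For $\tau_j=\pm4$, one has $\Theta\Gamma_j=1$, and it reads $u(U-\kappa)=2(1+2u^2)\sinh2h$.

The last two hold by the definitions of $\kappa$ and $h$. When Eqs. (5.3) and (5.4) are inserted into $[H_N,M]$, the terms cancel in pairs and leave $\widetilde E_1M-ME_N$. $\square$

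### 5.4 Proof of Theorem 4

**Locality.** By Eq. (5.1), every term of $\Phi_j^{\pm1}(\theta^I)$ or $\Phi_j^{\pm1}(\Theta)$ that still contains $\theta$ carries a factor $u$. At each order in $u$, conjugation by $M^{\pm1}$ therefore spreads a local operator over a distance bounded independently of $N$. In particular,

$$\widehat X=\sum_j\lim_{N\to\infty}\Phi_N\cdots\Phi_{j+1}(\Sigma_j)$$

has bounded support at each order. By the definition of $W_j$, one has $\widehat X|_{[1,N]}=(W_1\cdots W_N)^{*\emptyset}$. I show that $\widehat X=X$.

**Conservation law.** I take a logarithmic derivative, as in the standard construction of local charges [18]. Let $\partial=2\mu^2\cosh(2h)\,\partial_u$. Then $\partial\phi=-2i\mu\cosh2h$ and $\partial h=U\mu^{-4}(1-u^4)$. Collecting the $\Theta$ terms of neighboring sites gives

$$\mathcal X:=M^{-1}\partial M=\sum_{j=1}^N\Phi_N\cdots\Phi_{j+1}(\Sigma_j)+U\mu^{-4}\big(\Theta-M^{-1}\Theta M\big).\tag{5.5}$$

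Applying $\partial$ to Lemma 6 gives

$$[H_N-E_N,\mathcal X]=M^{-1}(\partial\widetilde E_1)M-\partial E_N.\tag{5.6}$$

At each order in $u$, the right-hand side and $[E_N,\mathcal X]$ are supported within a bounded distance of the ends. Away from the ends, $\mathcal X$ coincides with $\widehat X$. Taking $N$ large proves $[H,\widehat X]=0$.

**Bilinear part.** Abbreviate $\mathsf c=\cosh2h$ and $\mathsf s=\sinh2h$. The part of $\Sigma_j$ linear in $\gamma_j$ is

$$\frac i\mu\sum_a\gamma^a_j\,e^{-2h\Theta}\big[(1+q)\mathsf c\,\theta^a+q\mathsf s\,\Theta\theta^a\big].$$

Use the basis $(\theta^a,\Theta\theta^a)$. The part of the substitution (5.1) that leaves no operator on the site acts as $i\,\mathrm{diag}(u,-u^3)$. A bilinear term ends with $\theta^a\mapsto\mu\gamma^a$. The coefficient of $Q^0_{n+1}$ in $\widehat X$ is therefore

$$(1,0)\,\big[\mathsf D\,\mathrm{diag}(u,-u^3)\big]^{n-1}\,\mathsf D\begin{pmatrix}(1+q)\mathsf c\\ q\mathsf s\end{pmatrix},\qquad \mathsf D=\begin{pmatrix}\mathsf c&-\mathsf s\\-\mathsf s&\mathsf c\end{pmatrix}.$$

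The matrix in square brackets has trace $(1-q)v$ and determinant $-q^2$, so this sequence obeys Eq. (3.2). Its values at $n=0$ and $n=1$ are $(1+q)\mathsf c/u=\alpha_0$ and $\mathsf c^2+q=\alpha_1$. Hence it equals $\alpha_n$.

A diagram with $l$ units has Majorana degree $2l$. Each coefficient of $\widehat X-X$ is thus conserved and has no constant or bilinear part. By Lemma 5, it vanishes.

**Minimality.** Cutting between sites 0 and 1 gives

$$X=X|_{(-\infty,0]}+X|_{[1,\infty)}+\sum_{J\ne\emptyset}\mathcal L^J\mathcal R^J.$$

The fourteen right factors $\mathcal R^J=\gamma_1^J+O(u)$ are linearly independent. The part of $\mathcal L^J$ on site 0 alone is $W_0^{*J}$. Up to the invertible mixing by $e^{-2h\Theta}$, these parts are $\pm U(iu/\mu)^{|J|}\gamma_0^{J^c}$, plus a multiple of $\gamma_0^J$ when $|J|=1$. They are also independent.

At each order in $u$, all these factors are traceless and localized near the cut. They are therefore independent of the identity and of the two extensive halves. The rank is $14+2=16$. $\square$

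## 6 Local conserved quantities of the open chain

### 6.1 Main statement

On the half-line $\Lambda=(-\infty,L]$, Eq. (5.5) becomes the MPO with its last index left open:

$$\mathcal X(u)=\sum_J(\cdots W_{L-1}W_L)^{*J}\,\theta^J+U\mu^{-4}\Theta.$$

Let the superscript "ev" denote the part even in $u$. Define operators $Z_k$ by

$$\sum_{k\ge2}\alpha_{k-1}Z_k=Y-X^{\rm ev}|_\Lambda,\qquad Y=\cdots\Phi_{L-1}^{-1}\Phi_L^{-1}\big(\mathcal X^{\rm ev}\big).\tag{6.1}$$

The returning product in $Y$ follows the idea of Sklyanin's double-row construction [10]. Let $\overline Z_k$ be the image of $Z_k$ under the reflection $c_{j\sigma}\mapsto c_{L+1-j,\sigma}$.

**Theorem 7.**

*(i) For even $k\le L$, the operator $Z_k$ acts only on the last $k-2$ sites, and*

$$Q_k^{\rm open}=Q_k|_{[1,L]}+Z_k+\overline Z_k$$

*commutes with $H|_{[1,L]}$.*

*(ii) For $k\le L/2$, every $k$-local conserved quantity of the open chain is a linear combination of the identity, the six $\mathrm{SO}(4)$ generators, and the $Q^{\rm open}_{k'}$ with even $k'\le k$.*

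For example, $Z_2=0$ and $Z_4=-t_{L-1}-4U\Gamma_L$.

### 6.2 Proof of the conservation law

**The series $Y$ is conserved.** The operator $E_N$ is even in $u$, so $\partial E_N$ is odd. The even part of Eq. (5.6) shows that $[H_N-E_N,\mathcal X^{\rm ev}]$ is localized at the left end. Conjugating by $M$ and using Lemma 6, the same holds for $[H_N,M\mathcal X^{\rm ev}M^{-1}]$. Sending the left end to $-\infty$ gives $[H|_\Lambda,Y]=0$.

**Its bulk part is $X^{\rm ev}$.** Far from the boundary, each coefficient of $Y$ agrees with a traceless, $\mathrm{SO}(4)$-invariant charge of the infinite chain. The $Q_k$ are $\mathrm{SO}(4)$-invariant by Theorem 4. Repeated use of Lemma 5 therefore shows that this charge is a combination of the $Q_k$.

Such a combination is determined by its off-diagonal matrix elements between one-electron states. Indeed, the largest $Q_k$ in it is the only source of hopping over distance $k-1$.

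Now $M$ conserves spin and particle number, with $\theta$ counted as one more site. Away from the ends, $M$ and $\mathcal X^{\rm ev}$ act on one-electron states as translation-invariant matrices, banded at each order in $u$. Such matrices commute. Conjugation by $M$ thus leaves these matrix elements unchanged, and the bulk part of $Y$ is $X^{\rm ev}$.

It follows that each $Z_k$ has finite support. Since $\alpha_{k-1}$ is even in $u$ for even $k$ and odd for odd $k$, the operator $Q_k|_\Lambda+Z_k$ is conserved on $\Lambda$ for every even $k$.

**Support of $Z_k$.** Restricting $[H,Q_k]=0$ to $\Lambda$ gives

$$[H|_\Lambda,Z_k]=[t_L,Q_k]\big|_\Lambda.\tag{6.2}$$

Only monomials of $Q_k$ that reach site $L+1$ contribute on the right. The right-hand side therefore acts on the last $k-1$ sites. If $j$ is the leftmost site on which $Z_k$ acts, then $[t_{j-1},Z_k]$ acts nontrivially on site $j-1$, and no other term cancels it. Hence $j\ge L-k+3$.

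**Finite chain.** One has

$$\big[H|_{[1,L]},\,Q_k|_{[1,L]}\big]=-[t_L,Q_k]\big|_{[1,L]}-[t_0,Q_k]\big|_{[1,L]}.$$

For $L\ge k$, Eq. (6.2) and the support bound show that $Z_k$ cancels the first term. Even charges are reflection invariant [7], so $\overline Z_k$ cancels the second. This proves (i).

### 6.3 Proof of completeness

Let $F$ be conserved and $k$-local, with $2\le k\le L/2$. By Lemma 5, its part of support $k$ is a nonzero multiple of $Q_k^0|_{[1,L]}$.

Consider the matrix of $F$ between the states $c^\dagger_{j\uparrow}|0\rangle$. It commutes with the one-electron Hamiltonian, which is a symmetric tridiagonal matrix with simple spectrum. It is therefore a polynomial in that matrix, and hence symmetric.

Its entries at distance $k-1$ come only from

$$Q_k^0=2\sum_{j,\sigma}\left((-1)^{k-1}c^\dagger_{j\sigma}c_{j+k-1,\sigma}-c^\dagger_{j+k-1,\sigma}c_{j\sigma}\right).$$

These entries are symmetric only for even $k$. Thus $k$ is even, and subtracting a multiple of $Q_k^{\rm open}$ lowers the support of $F$. Induction reduces the claim to $k=1$, which Lemma 5 settles. $\square$

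## 7 Summary and Discussions

I have obtained the local charges of the one-dimensional Hubbard model in closed form to all orders in $U$. In the generating function $X(u)$, the weight of a diagram factorizes over the entries of its list. The complexity of the original coefficients comes from the normalization that allows only one pure hopping term in each $Q_k$, and Eq. (3.6) accounts for it exactly. The same generating function gives the strong-coupling charges, a minimal MPO, and the complete set of local charges of the open chain.

Two limitations remain. I have treated $X(u)$ as a formal series, so the completeness statement concerns strictly local charges and does not cover quasi-local ones. In addition, Eq. (6.1) gives the boundary terms through two layers of matrix products. Whether they also have a product formula like Eq. (3.4) is left open.
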